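\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\widetilde{O}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\me}{\mathbf{E}}
\newcommand{\mh}{\mathbf{H}}
\newcommand{\mi}{\mathbf{I}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mz}{\mathbf{Z}}
\newcommand{\hh}{\widehat{\mathbf{H}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\txi}{\widetilde{\xi}}
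\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Diag}{\mathbf{Diag}}

\title{A Short Proof that Tall Dense Linear Programs\\ Can Be Solved in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van den Brand, Lee, Sidford and Song that a linear program with an $n\times d$ constraint matrix can be solved to accuracy $\delta$ in expected time $\ot((nd+d^3)\log(n/\delta))$, without fast matrix multiplication. Our interior point method only keeps each product $x_is_i$ above a multiple of the corresponding leverage score, and its analysis comes down to Thomson's principle and completing a square. Each step reads $\ot(d)$ rows of the matrix, and a single row sampler supports the whole implementation. Beyond textbook facts, the proof uses only the Johnson--Lindenstrauss lemma and the matrix Bernstein inequality.
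\end{abstract}

\section{Introduction}

A matrix $\ma\in\R^{n\times d}$ and vectors $b\in\R^d$, $c\in\R^n$ define the pair of linear programs
\begin{equation}\label{eq:lp}
(P)=\min_{x\ge0:\ \ma^\top x=b}c^\top x\qquad\text{and}\qquad(D)=\max_{y:\ \ma y\le c}b^\top y .
\end{equation}
Reading a dense $\ma$ takes time $nd$. Van den Brand, Lee, Sidford and Song \cite{BLSS20} showed that for tall matrices, solving \eqref{eq:lp} to high accuracy costs little more: $\ot(nd+d^3)$ time suffices. Later work simplified parts of their method \cite{BLN20} and, with fast matrix multiplication, lowered the second term to $d^{2.5}$ \cite{BLL21}.

These proofs are long, and they share one design. An interior point method (IPM) with $\ot(\sqrt d)$ iterations stays in a two-sided neighborhood of a central path defined by Lewis weights. Its analysis differentiates leverage scores and works in a mixture of the $\ell_\infty$ norm and a weighted $\ell_2$ norm. Separate data structures then maintain the iterates, the gradient of the potential, the leverage scores and a matrix inverse.

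In this paper we remove most of this machinery by making three changes.
\begin{itemize}
\item We keep only a \emph{lower} bound on the products $x_is_i$. One inequality then replaces the calculus of leverage scores. Lewis weights never appear, and the initial point is explicit.
\item We take $\ot(n/d+d)$ very short steps in place of $\ot(\sqrt d)$ longer ones. This removes the mixed norm, and with it the data structure for the gradient.
\item We refresh the information stored about a row \emph{at random}, with probability proportional to how much it has just changed. This removes sparse recovery and the bookkeeping over dyadic time windows.
\end{itemize}

\subsection{Our Results}

We prove the main theorem of \cite{BLSS20} in full.

\begin{thm}[Main Result]\label{thm:main}
Let $\ma\in\R^{n\times d}$ have full column rank. Suppose that $(P)$ is feasible and that $\|x\|_2\le R$ for every feasible $x$. There is a randomized algorithm that, given $\ma,b,c,R$ and $\delta\in(0,1]$, outputs $x\in\R^n_{\ge0}$ with
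\[
c^\top x\le (P)+\delta\,\|c\|_2R\qquad\text{and}\qquad\|\ma^\top x-b\|_2\le\delta\,(\|\ma\|_FR+\|b\|_2).
\]
Its expected running time is $O((nd+d^3)\log^{O(1)}n\,\log(n/\delta))$, and it does not use fast matrix multiplication.
\end{thm}

\begin{rem}
As in \cite{BLSS20}, time means operations on real numbers. Our algorithm checks its answer, so only its running time is random. We do not optimize the power of $\log n$. We also do not reprove the $\ot(\sqrt d)$ iteration bound of \cite{BLSS20} or the $d^{2.5}$ term of \cite{BLL21}, neither of which is part of Theorem~\ref{thm:main}.
\end{rem}

\subsection{Previous Work}

We discuss the work that our proof borrows from. None of its results is assumed, apart from the two lemmas in Section~\ref{sec:prelim}.

\medskip\noindent\textbf{IPMs:} Polynomial time IPMs go back to \cite{Kar84,Ren88}. Lee and Sidford \cite{LS14,LS19} reached $\ot(\sqrt d)$ iterations by reweighting the constraints, and controlled approximation errors with a soft maximum. Cohen, Lee and Song \cite{CLS19} combined this kind of robustness with randomly sparsified steps; see \cite{LV21} for an exposition. The idea of comparing $x_is_i$ with a regularized leverage score is from \cite{BLSS20}. Sampling the primal step, so that the infeasibility can be computed exactly and corrected, is from \cite{BLN20}. For the logarithmic barrier, one-sided neighborhoods are classical \cite{KMY89}. We have not seen the potential function used here, or its analysis in Section~\ref{sec:potential}, elsewhere.

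\medskip\noindent\textbf{Sampling and Sketching:} Sketches were used in \cite{BLSS20} to locate the coordinates that change, with an exact check to hide the sketch from later queries. Data structures that sample a row according to its share of $\|\ma z\|_2^2$ appear in \cite{BLN20} for graphs and in \cite{BLL21} for general matrices. Our sampler is a variant of the latter.

\medskip\noindent\textbf{Leverage Scores and Lewis Weights:} Sparsifying by leverage scores, and estimating them by random projection, are due to Spielman and Srivastava \cite{SS11}. Dynamic estimates that tolerate adaptive updates are maintained in \cite{BLSS20,BLL21,LPT25}; drawing a fresh sparsifier in every iteration is as in \cite{BLL21}. Our invariant resembles the one-sided approximate Lewis weights discussed in \cite{AGS24}.

\medskip\noindent\textbf{Inverse Maintenance:} The inverse in \cite{BLSS20} is maintained by low-rank updates to a lazily resampled sparsifier, following \cite{LS15,CLS19}. We instead correct a preconditioner in a direction where it is found to be wrong, and charge the corrections to a determinant potential. This idea is due to Dunagan and Harvey \cite{DH07}. Vladu \cite{Vla23} applied it inside an IPM, also with shortened steps. The particular potential we use comes from the analysis of quasi-Newton methods \cite{BN89}.

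\section{Overview of Approach}

\subsection{A One-Sided Primal-Dual IPM}

We keep $x>0$ and $s=c-\ma y>0$ with $\ma^\top x\approx tb$ and $x^\top s=\ot(d)$, and we increase $t$. The point $x/t$ then has duality gap $\ot(d/t)$. Let $w_i=x_is_i$. Let $\tau_i$ be the leverage score of row $i$ under the weights $x/s$, plus a small floor $\kappa$. Our only centrality condition is that the \emph{load} $\ell_i=\tau_i/w_i$ is at most $4/3$. We enforce it with the potential
\[
\Phi=\sum_i\ell_i^{\lambda}/w_i,\qquad\lambda=\Theta(\log n).
\]
Each step is a Newton step that raises $w_i$ on the heavily loaded rows. We show that, to first order, this does not increase the numerators on average, so $\Phi$ falls because the denominators grow. The gain absorbs all approximation errors and allows $t$ to grow by a factor $1+\widetilde\Omega(\kappa)$.

We choose $\kappa=d/(n+d^2)$. Doubling $t$ then takes $\ot(1/\kappa)$ steps, and $d^2/\kappa=nd+d^3$. So we can afford $\ot(d^2)$ amortized time per step.

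\subsection{Implementing the Steps by Sampling Rows}

In $\ot(d^2)$ time we can read $\ot(d)$ rows. We store $y$ explicitly, and we change only $\ot(d)$ random coordinates of $x$ in each step. We also keep estimates of $s$ and $\tau$, and a matrix $\me$ with $\me\me^\top\approx(\ma^\top\Diag(x/s)\ma)^{-1}$.

Before each step, the power method looks for a direction in which $\me$ is inaccurate, and we fix it with a rank-one correction. Because $\tau=O(w)$, only $\ot(d)$ corrections are needed while $t$ doubles. A step changes the slacks, and a correction changes the leverage scores that $\me$ predicts. In both cases the change at row $i$ is governed by one inner product with that row. We can therefore sample rows according to their change and recompute only their estimates. A row is very unlikely to drift far without being sampled.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Vectors and Matrices:} The rows of $\ma$ are $a_1^\top,\dots,a_n^\top$. Products, quotients and inequalities of vectors are entrywise, and a scalar also denotes the constant vector. We write $u\approx_\alpha v$ for $e^{-\alpha}v\le u\le e^\alpha v$, and likewise for matrices in the semidefinite order.

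\medskip\noindent\textbf{Norms:} We write $\langle u,v\rangle_w=\sum_iw_iu_iv_i$, $\|u\|_w^2=\langle u,u\rangle_w$ and $\|z\|_\mh^2=z^\top\mh z$. For a matrix, $\|\cdot\|$ is the spectral norm.

\medskip\noindent\textbf{Parameters:} Assume $n\ge\max\{d,2\}$. For a large absolute constant $C$, put
\[
\lambda=\lceil C\log n\rceil,\quad\eps=\lambda^{-4},\quad K=\lambda^{10},\quad\kappa=\frac{d}{n+d^2},\quad\gamma=\eps\kappa,\quad\eta=\gamma\sqrt d,\quad\rho=\gamma\lambda^{-7}.
\]
Here $\eps$ is the accuracy of the estimates, $K$ the oversampling factor, $\eta$ the step length and $\rho$ the growth rate of $t$. Note that $1/(2n)\le\kappa\le\min\{d/n,1/d\}$, and hence $\eta\le\eps\sqrt\kappa$.

\medskip\noindent\textbf{Time and Probability:} Outside running times and iteration counts, constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $C$. Thus $O(1/\lambda)$ is smaller than any constant we need. The notation $\ot(\cdot)$ hides powers of $\lambda$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $n^{O(1)}e^{-\Omega(\lambda)}$. This is preserved by union bounds over \emph{polynomially many}, that is $(n\lambda)^{O(1)}$, events. We use two standard results.

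\begin{lem}[Johnson--Lindenstrauss \cite{JL84}]\label{lem:jl}
For $\alpha\in(0,1]$, let $\mj$ have $k=\Theta(\lambda/\alpha^2)$ rows and independent $N(0,1/k)$ entries. For each fixed vector $v$, w.h.p.\ $\|\mj v\|_2^2\approx_\alpha\|v\|_2^2$. We call $\mj$ an \emph{$\alpha$-sketch}.
\end{lem}

\begin{lem}[Matrix Bernstein {\cite[Theorem 1.6]{Tro12}}]\label{lem:bern}
Let $\mz_i$ be independent mean-zero matrices with at most $n$ rows and columns. Suppose $\|\mz_i\|\le L$, $\|\sum_i\E\mz_i\mz_i^\top\|\le V$ and $\|\sum_i\E\mz_i^\top\mz_i\|\le V$. Then w.h.p.\ $\|\sum_i\mz_i\|=O(\sqrt{V\lambda}+L\lambda)$. For vectors one may take $V=\sum_i\E\|\mz_i\|_2^2$.
\end{lem}

\section{Linear Programming Algorithm}\label{sec:lp}

Sections~\ref{sub:ipm} to~\ref{sub:inv} describe the four components of the algorithm and state their guarantees, which are proved in Sections~\ref{sec:ipm} to~\ref{sec:inv}. Section~\ref{sub:main} deduces Theorem~\ref{thm:main}. To \emph{sample at rates} $q\in\R^n_{\ge0}$ means to pick each $i\in[n]$ independently with probability $p_i=\min\{1,q_i\}$.

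\subsection{Interior Point Method}\label{sub:ipm}

\begin{defn}[State]
A \emph{state} is a triple $(x,y,t)$ with $x>0$, $s=c-\ma y>0$ and $t>0$. It determines
\begin{gather*}
w=xs,\qquad W=\sum_iw_i,\qquad g=x/s,\qquad\mh=\sum_ig_ia_ia_i^\top,\qquad r=\ma^\top x-tb,\\
\sigma_i=g_i\,a_i^\top\mh^{-1}a_i,\qquad\tau=\sigma+\kappa,\qquad\ell=\tau/w,\qquad\Phi_i=\ell_i^\lambda/w_i,\qquad\Phi=\sum_i\Phi_i .
\end{gather*}
The state is \emph{good} if
\[
\ell\le4/3,\qquad W\le d/\eps^2,\qquad\|r\|_{\mh^{-1}}\le\eta/\lambda^2 .
\]
It is \emph{safe} if moreover $\Phi\le10$.
\end{defn}

The leverage scores $\sigma_i$ lie in $[0,1]$ and sum to $d$, so $\sum_i\tau_i\le2d$. If $g'\approx_\alpha g$, then $\mh'\approx_\alpha\mh$ and $\tau'\approx_{2\alpha}\tau$. Primes always refer to the next state.

\begin{defn}[Estimates]
Besides the state, the algorithm stores $\bar s,\bar\tau\in\R^n_{>0}$ and $\me\in\R^{d\times d}$. These \emph{estimates} are \emph{accurate} if $\bar s\approx_\eps s$, $\bar\tau\approx_{10\eps}\tau$ and $\me\me^\top\approx_{3\eps}\mh^{-1}$. From them we define
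\[
\bar w=x\bar s,\qquad\bar g=x/\bar s,\qquad\bar\ell=\bar\tau/\bar w,\qquad\cS=\{i:\bar\ell_i\ge3/4\},\qquad\bar\phi=1_\cS\,\bar\ell^\lambda/\bar w^2 .
\]
\end{defn}

\begin{alg}[\textsc{Step}]\label{alg:step}\leavevmode
\begin{enumerate}
\item Let $h=\eta\bar\phi/\|\bar\phi\|_{\bar w}$, or $h=0$ if $\cS=\emptyset$. Compute $z=\me\me^\top(\ma^\top(xh)+r)$.
\item Let $\zeta=\ma z/s$ and $\xi=h-\zeta-\rho$.
\item Sample $\cI\subseteq[n]$ at rates $q_i=K\bar w_i\big(1+(h_i^2+(a_i^\top z/\bar s_i)^2)/\gamma^2\big)$. Let $\txi_i=\xi_i/p_i$ for $i\in\cI$ and $\txi_i=0$ otherwise.
\item Move to $x'=x(1+\txi)$, $y'=y-z$, $t'=(1+\rho)t$. Thus $s'=s(1+\zeta)$.
\end{enumerate}
The vectors $h,\zeta,\xi,q$ are evaluated only at the coordinates in $\cI$.
\end{alg}

\begin{thm}[One Step]\label{thm:step}
Run \textsc{Step} from a good state with accurate estimates.
\begin{enumerate}
\item[(a)] Always $x'\approx_{O(\eps)}x$ and $s'\approx_{O(\eps)}s$. Also $\sum_iq_i=\ot(d)$ and $|\zeta_i|=O(\eps q_i/K)$ for all $i$.
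\item[(b)] W.h.p.\ $W'\le d/\eps^2$, $\ \|r'\|_{\mh'^{-1}}\le\eta/\lambda^2$, and $\sum_i\sigma_i|g_i'/g_i-1|=O(\kappa d)$.
\item[(c)] $\E[\Phi']\le(1-\gamma/4)\Phi+\gamma/4$.
\end{enumerate}
\end{thm}

\subsection{Row Sampler}\label{sub:sampler}

\begin{thm}[Row Sampler]\label{thm:sampler}
There is a data structure for vectors $m_1,\dots,m_n\in\R^{d+2}$ that is built in time $\ot(nd)$ and replaces a vector in time $\ot(d)$. Given a matrix $\mU$ with $d+2$ rows and at most three columns, it samples at rates $q_i=\|\mU^\top m_i\|_2^2$. The sample has size $\ot(1+\sum_iq_i)$ and takes time $\ot(d+d\sum_iq_i)$.

These guarantees hold in the following sense. For any algorithm making polynomially many adaptive calls, the data structure can be coupled with an exact sampler so that w.h.p.\ all answers agree and the bounds hold.
\end{thm}

We store the vectors $m_i=\sqrt{\bar w_i}\,(a_i/\bar s_i,\ \bar\phi_i,\ 1)$. This lets us sample at rates
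\[
q_i=\bar g_i(a_i^\top u)^2+\alpha_1\bar w_i\bar\phi_i^2+\alpha_2\bar w_i
\]
for any $u\in\R^d$ and $\alpha_1,\alpha_2\ge0$. All rates in this paper have this form.

\subsection{Leverage Score Maintenance}\label{sub:lev}

\begin{alg}[$\textsc{Refresh}(\cI)$]\label{alg:refresh}
Draw a new $\eps$-sketch $\mj$ and compute $\mj\me^\top$. For each $i\in\cI$, set
\[
\bar s_i\leftarrow c_i-a_i^\top y,\qquad\bar\tau_i\leftarrow\kappa+\bar g_i\|\mj\me^\top a_i\|_2^2 .
\]
Then update $m_i$ in the sampler, and update the $i$-th term of each of the stored sums $\ma^\top x$, $\ma^\top(x\bar\phi)$ and $\|\bar\phi\|_{\bar w}^2$.
\end{alg}

This takes time $\ot(d^2+d|\cI|)$. With the three sums available, $z$ is computed in time $O(d^2)$. After initialization, the state and $\me$ change only through the following two \emph{operations}.
\begin{itemize}
\item A \emph{step}: run \textsc{Step}, then call $\textsc{Refresh}(\cI)$ on its sample.
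\item A \emph{correction}: change $\me$ so that $\me\me^\top$ changes by $\pm\frac\eps2uu^\top$ for some $u\in\R^d$. Then sample $\cI$ at rates $q_i=K\bar g_i(a_i^\top u)^2/\kappa$ and call $\textsc{Refresh}(\cI)$.
\end{itemize}

\begin{thm}[Leverage Score Maintenance]\label{thm:lev}
Start with $\textsc{Refresh}([n])$ and perform polynomially many adaptively chosen operations, in which each step starts from a good state with accurate estimates. W.h.p., at the start and after every operation, $\bar s\approx_\eps s$, and the estimates are accurate if $\me\me^\top\approx_{3\eps}\mh^{-1}$.
\end{thm}

\subsection{Inverse Maintenance}\label{sub:inv}

\begin{alg}[\textsc{Repair}]\label{alg:repair}\leavevmode
\begin{enumerate}
\item Sample rows at rates $K\bar w_i$. Let $\hh=\sum g_ia_ia_i^\top/p_i$, summed over the sample and stored as a list of terms.
\item Let $\mz=\me^\top\hh\me-\mi$. Find a unit vector $v$ with $|v^\top\mz v|\ge\|\mz\|/2$ by the power method (Lemma~\ref{lem:power}). If $|v^\top\mz v|\le\eps$, return.
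\item Let $u=\me v$ and $\beta=-\frac\eps2\sign(v^\top\mz v)$. Make the correction $\me\leftarrow\me+(\sqrt{1+\beta}-1)uv^\top$, which adds $\beta uu^\top$ to $\me\me^\top$. Go to line 2.
\end{enumerate}
\end{alg}

We measure the error of an invertible $\me$ by
\[
\cD(\me,\mh)=\tr(\me^\top\mh\me)-\log\det(\me^\top\mh\me)-d .
\]
This is nonnegative, as each eigenvalue $\mu$ of $\me^\top\mh\me$ contributes $\mu-\log\mu-1$.

\begin{thm}[Inverse Maintenance]\label{thm:inv}
Run \textsc{Repair} in a good state with $\bar s\approx_\eps s$.
\begin{enumerate}
\item[(a)] W.h.p.\ $\hh$ has $\ot(d)$ terms and $\hh\approx_{\eps/10}\mh$.
\item[(b)] Given (a), each pass through line 2 takes time $\ot(d^2)$, and w.h.p.\ it returns only if $\me\me^\top\approx_{3\eps}\mh^{-1}$. Each correction lowers $\cD(\me,\mh)$ by $\Omega(\eps^2(1+\|u\|_\mh^2))$.
\end{enumerate}
Moreover, whenever $\me\me^\top\approx_1\mh^{-1}$ and $g'\approx_1g$,
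\begin{equation}\label{eq:drift}
\cD(\me,\mh')-\cD(\me,\mh)\le O\Big(\sum_i\sigma_i|g_i'/g_i-1|\Big).
\end{equation}
\end{thm}

\subsection{Linear Programming Algorithm}\label{sub:main}

\begin{alg}[$\textsc{Follow}(N)$]\label{alg:follow}\leavevmode
\begin{enumerate}
\item Compute $\bar s=s$. Draw $\hh$ as in line 1 of \textsc{Repair}, by flipping $n$ coins. Compute $\me$ with $\me\me^\top=\hh^{-1}$ by Cholesky factorization. Build the sampler and call $\textsc{Refresh}([n])$.
\item Repeat $N$ times: call \textsc{Repair}, then take a step.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:follow}
Let $N\le N_0:=\lceil n/\rho\rceil$ and run $\textsc{Follow}(N)$ from a safe state. W.h.p.\ it takes time $\ot(nd+d^3+Nd^2)$ and ends in a good state with $\me\me^\top\approx_{1/10}\mh^{-1}$. If $N=N_0$, then with probability at least $3/4$ this holds and the final state is safe.
\end{lem}

\begin{proof}
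By Theorem~\ref{thm:sampler} we may assume that sampling is exact. Stop the run as soon as one of the high probability events of Theorems~\ref{thm:step}, \ref{thm:sampler}, \ref{thm:lev} and~\ref{thm:inv} fails, or a step produces a load above $4/3$. Until then, by induction, every step starts from a good state with accurate estimates.

\emph{Running time.} Line 1 takes time $\ot(nd+d^3)$ and leaves $\cD=O(d)$. Apart from corrections, an iteration takes time $\ot(d^2)$. By \eqref{eq:drift} and Theorem~\ref{thm:step}(b), a step raises $\cD$ by $O(\kappa d)$. Since $\cD\ge0$, Theorem~\ref{thm:inv}(b) gives
\[
\sum_{\text{corrections}}(1+\|u\|_\mh^2)=\ot(d+N\kappa d).
\]
The rates in a correction sum to $O(K\|u\|_\mh^2/\kappa)$, and $d\le1/\kappa$. So a correction, with the pass through line 2 that found it, takes time $\ot((1+\|u\|_\mh^2)\,d/\kappa)$. All corrections together take time $\ot(d^2/\kappa+Nd^2)$, and $d^2/\kappa=nd+d^3$.

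\emph{Probability of stopping.} We have just seen that the stopped run has polynomially many operations. Hence w.h.p.\ none of the high probability events fails. Let $\Phi^{(k)}$ be the potential after step $k$, or $0$ if that step is never taken. Theorem~\ref{thm:step}(c) gives
\[
\E[\Phi^{(k)}]\le1+9(1-\gamma/4)^k\le10 .
\]
If $\ell_i>4/3$, then $w_i<\tau_i\le2$, and so $\Phi\ge(4/3)^\lambda/2$. By Markov's inequality, w.h.p.\ this happens after none of the $N$ steps. Thus w.h.p.\ the run is never stopped. The final $\me$ was accurate before the last step, which changes $\mh$ by a factor $e^{O(\eps)}$. Finally $\E[\Phi^{(N_0)}]\le2$, so $\Phi^{(N_0)}>10$ has probability at most $1/5$.
\end{proof}

It remains to start and finish. We prove the following in Appendix~\ref{sec:init}.

\begin{thm}[Initial and Final Point]\label{thm:init}
Given an instance of Theorem~\ref{thm:main}, in time $O(nd)$ we can construct a linear program with $n+2d+1$ variables, $d+1$ equations and full column rank, which has the following properties.
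\begin{enumerate}
\item[(a)] It has an explicit safe state with $t\ge\delta/n^{O(1)}$.
\item[(b)] There is a procedure that takes a state and a matrix $\me$, runs in time $O(nd\log(n/\delta))$, and either rejects or outputs a point meeting the requirements of Theorem~\ref{thm:main}. It does not reject if the state is good, $\me\me^\top\approx_{1/10}\mh^{-1}$, and $t\ge4(d+1)/(\eps^2\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work with the program of Theorem~\ref{thm:init}, whose dimensions are within constant factors of $n$ and $d$. From the initial state, $t$ reaches the value needed in (b) after $T=\ot(\kappa^{-1}\log(n/\delta))$ steps. We divide these steps into blocks of length $N_0$, the last possibly shorter. (One block suffices unless $\delta$ is exponentially small in $n$.)

Run each block with \textsc{Follow}, and reject the attempt if it exceeds the time bound of Lemma~\ref{lem:follow} or meets an undefined operation. After each block but the last, test exactly whether the result is a safe state, and reject if not. This test takes time $O(nd^2)$, which is $O(N_0d^2)$. After the last block, run the procedure of Theorem~\ref{thm:init}(b). On any rejection, repeat the current block from its starting state.

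Every block starts from a safe state, so each attempt is accepted with probability at least $3/4$. The output is always correct. There are $O(\log(n/\delta))$ blocks, so the expected time is
\[
\ot\big((nd+d^3)\log(n/\delta)+Td^2\big)=\ot\big((nd+d^3)\log(n/\delta)\big).\qedhere
\]
\end{proof}

\section{One-Sided Primal-Dual Path Following}\label{sec:ipm}

Here we prove Theorem~\ref{thm:step}. Write $\|\cdot\|_*$ for $\|\cdot\|_{\mh^{-1}}$, and let $\Pi u=\ma\mh^{-1}\ma^\top(xu)/s$. For all $u\in\R^n$ and $v\in\R^d$ we have $\langle u,\ma v/s\rangle_w=v^\top\ma^\top(xu)$ and $\ma^\top(x\cdot\ma v/s)=\mh v$. So $\Pi$ is the orthogonal projection onto $\{\ma v/s:v\in\R^d\}$ for $\langle\cdot,\cdot\rangle_w$, and
\begin{equation}\label{eq:proj}
\|\ma v/s\|_w=\|v\|_\mh,\qquad\|\ma^\top(xu)\|_*=\|\Pi u\|_w\le\|u\|_w .
\end{equation}
In a good state $w\ge\frac34\tau\ge\frac34\kappa$. Since $\eta\le\eps\sqrt\kappa$, it follows that
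\begin{equation}\label{eq:sup}
\|u\|_\infty\le2\eps\,\|u\|_w/\eta .
\end{equation}
Accuracy gives $\bar\ell\approx_{11\eps}\ell$. Therefore
\begin{equation}\label{eq:S}
\ell_i\ge\tfrac23\ \text{ for }i\in\cS,\qquad\text{and}\qquad\|1_\cS\|_w^2\le\tfrac32\sum_i\tau_i\le3d .
\end{equation}

\subsection{Size of a Step}

\begin{proof}[Proof of Theorem~\ref{thm:step}(a)]
We have $\|h\|_w\le2\eta$, so $\|\ma^\top(xh)+r\|_*\le3\eta$. As $\me\me^\top\approx_{3\eps}\mh^{-1}$,
\begin{equation}\label{eq:solve}
\mh z=\ma^\top(xh)+r+\Delta\qquad\text{with}\qquad\|\Delta\|_*=O(\eps\eta).
\end{equation}
Hence $\zeta=\Pi h+\ma\mh^{-1}(r+\Delta)/s$. The constant vector $\rho$ has norm $\|\rho\|_w=\rho\sqrt W\le\eta/\lambda^3$. By \eqref{eq:proj},
\begin{equation}\label{eq:ideal}
\|\zeta-\Pi h\|_w=O(\eta/\lambda^2)\qquad\text{and}\qquad\|\xi-(h-\Pi h)\|_w=O(\eta/\lambda^2).
\end{equation}
So $\|\xi\|_w$ and $\|\zeta\|_w$ are $O(\eta)$, and by \eqref{eq:sup} all entries of $\xi$ and $\zeta$ are $O(\eps)$.

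Next, $q_i\approx_\eps Kw_i(1+(h_i^2+\zeta_i^2)/\gamma^2)$. Summing gives $\sum_iq_i=O(K(W+\eta^2/\gamma^2))=\ot(d)$. Since $|\xi_i|\le|h_i|+|\zeta_i|+\gamma$, we also get
\begin{equation}\label{eq:rates}
q_i=\Omega(Kw_i)\qquad\text{and}\qquad\frac{|\xi_i|+|\zeta_i|}{q_i}=O\Big(\frac{\gamma}{Kw_i}\Big)=O(\eps/K).
\end{equation}
In particular $|\txi_i|\le\max\{|\xi_i|,|\xi_i|/q_i\}=O(\eps)$.
\end{proof}

\subsection{Maintaining Near Feasibility and the Gap}

\begin{proof}[Proof of Theorem~\ref{thm:step}(b)]
We first claim that for any fixed vectors $u_i$ with $\|u_i\|_2\le2w_i$, w.h.p.
\begin{equation}\label{eq:noise}
\Big\|\sum_i(\txi_i-\xi_i)u_i\Big\|_2\le\eps\eta .
\end{equation}
The terms are independent with mean zero, and those with $q_i\ge1$ vanish. By \eqref{eq:rates}, each of the others has norm at most $2w_i|\xi_i|/q_i=O(\gamma/K)$. Their second moments sum to at most $\sum_i4w_i^2\xi_i^2/q_i=O(\eta^2/K)$. Lemma~\ref{lem:bern} bounds the sum by $O(\eta\sqrt{\lambda/K})\le\eps\eta$, as claimed.

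\emph{Residual.} By \eqref{eq:solve}, $\ma^\top(x\xi)=-r-\Delta-\rho\ma^\top x$. Using $tb=\ma^\top x-r$,
\[
r'=-\Delta-\rho\,(2\ma^\top x-r)+\ma^\top(x(\txi-\xi)).
\]
By \eqref{eq:proj}, $\rho\|\ma^\top x\|_*\le\rho\sqrt W\le\eta/\lambda^3$. For the last term use \eqref{eq:noise} with $u_i=x_i\mh^{-1/2}a_i$, whose norm is $\sqrt{w_i\sigma_i}\le2w_i$. Thus $\|r'\|_*=O(\eta/\lambda^3)$. As $\mh'\approx_{O(\eps)}\mh$, we get $\|r'\|_{\mh'^{-1}}\le\eta/\lambda^2$.

\emph{Gap.} Since $\xi+\zeta=h-\rho$,
\[
W'=\sum_iw_i(1+\txi_i)(1+\zeta_i)=(1-\rho)W+\langle1,h\rangle_w+\langle1,\txi-\xi\rangle_w+\langle\txi,\zeta\rangle_w .
\]
The vector $h$ is supported on $\cS$, so $\langle1,h\rangle_w=O(\eta\sqrt d)$ by \eqref{eq:S}. The next term is at most $\eps\eta$, by \eqref{eq:noise} with $u_i=w_i$. The last is at most $\|\txi\|_\infty\sqrt W\|\zeta\|_w=O(\eta\sqrt d)$. Together these three terms are at most $\lambda\eta\sqrt d=\rho d/\eps^2$. Hence $W'\le d/\eps^2$.

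\emph{Movement.} We have $\sigma_i|g_i'/g_i-1|=O(w_i|\txi_i|+w_i|\zeta_i|)$. By \eqref{eq:noise} with $u_i=w_i\sign(\xi_i)$ and Cauchy--Schwarz,
\[
\sum_iw_i(|\txi_i|+|\zeta_i|)\le\eps\eta+\sqrt W\,(\|\xi\|_w+\|\zeta\|_w)=O(\eta\sqrt d/\eps)=O(\kappa d).\qedhere
\]
\end{proof}

\subsection{Decrease of the Potential}\label{sec:potential}

The matrix $\mP$ with entries $\mP_{ij}=\sqrt{g_ig_j}\,a_i^\top\mh^{-1}a_j$ is an orthogonal projection with diagonal $\sigma$. Define $\mb_{ij}=\mP_{ij}^2+\kappa1_{i=j}$. Then $\mb$ is symmetric, has nonnegative entries, and has row sums $\tau_i$. So $\Diag(\tau)-\mb$ is a graph Laplacian. Also $\mb$ is positive semidefinite, by the Schur product theorem. In a good state, therefore,
\begin{equation}\label{eq:B}
0\preceq\mb\preceq\Diag(\tau)\preceq\tfrac43\Diag(w).
\end{equation}

The next lemma is Thomson's principle. It is all we need to know about how leverage scores change.

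\begin{lem}\label{lem:thomson}
For any two states, $\displaystyle\frac{\ell_i'}{\ell_i}\le\Big(\frac{s_i}{s_i'}\Big)^2\sum_j\frac{\mb_{ij}}{\tau_i}\cdot\frac{g_j}{g_j'}$.
\end{lem}

\begin{proof}
Let $f=g\cdot(\ma\mh^{-1}a_i)$, so that $\ma^\top f=a_i$ and $f_j^2=\mP_{ij}^2g_j/g_i$. With $v=\mh'^{-1}a_i$, Cauchy--Schwarz gives
\[
\|v\|_{\mh'}^2=a_i^\top v=f^\top\ma v\le\Big(\sum_jf_j^2/g_j'\Big)^{1/2}\|v\|_{\mh'} .
\]
So $\sigma_i'/g_i'=\|v\|_{\mh'}^2\le g_i^{-1}\sum_j\mP_{ij}^2\,g_j/g_j'$. Adding $\kappa/g_i'$ yields $\tau_i'/g_i'\le g_i^{-1}\sum_j\mb_{ij}\,g_j/g_j'$. Now use $\ell_i=\tau_i/(g_is_i^2)$.
\end{proof}

Let $\phi_i=\Phi_i/w_i$ for $i\in\cS$ and $\phi_i=0$ otherwise; this is the vector that $\bar\phi$ estimates. Let $\psi=\phi/\ell$. By \eqref{eq:S} we have $\phi\ge\frac23\psi\ge0$. With \eqref{eq:B}, this gives
\begin{equation}\label{eq:psiB}
|\psi^\top\mb u|\le\tfrac43\|\psi\|_w\|u\|_w\le2\|\phi\|_w\|u\|_w\qquad\text{for all }u .
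\end{equation}
The first-order decrease of the potential under relative changes $u$ of $x$ and $v$ of $s$ will be the linear form
\[
\cG(u,v)=\langle\phi,u+v\rangle_w+\lambda\big(2\langle\phi,v\rangle_w+\psi^\top\mb(u-v)\big).
\]
For the exact Newton step in direction $\phi$, the coefficient of $\lambda$ has the right sign.

\begin{lem}\label{lem:square}
$\cG(\phi-\Pi\phi,\ \Pi\phi)\ge\|\phi\|_w^2$.
\end{lem}

\begin{proof}
Let $v=\Pi\phi$, so that $\langle\phi,v\rangle_w=\|v\|_w^2$. We must show that $2\|v\|_w^2+\psi^\top\mb(\phi-2v)\ge0$. The entries of $\mb$ and $\psi$ are nonnegative and $\phi\ge\frac23\psi$. Completing the square and using \eqref{eq:B},
\[
\psi^\top\mb(\phi-2v)\ \ge\ \tfrac23\psi^\top\mb\psi-2\psi^\top\mb v\ \ge\ -\tfrac32v^\top\mb v\ \ge\ -2\|v\|_w^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}(c)]
For $i\notin\cS$, part (a) gives $\ell_i'\le\frac34e^{O(\eps)}\le\frac45$ and $w_i'\ge\kappa/2$. These rows contribute at most $2n(4/5)^\lambda/\kappa\le\gamma/4$ to $\Phi'$. It remains to show that $\E\sum_{i\in\cS}\Phi_i'\le(1-\gamma/4)\sum_{i\in\cS}\Phi_i$, and we may assume $\cS\ne\emptyset$.

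For fixed $i$, the numbers $\mb_{ij}/\tau_i$ form a probability distribution, and $\Phi_i/\tau_i=\psi_i$ for $i\in\cS$. So Lemma~\ref{lem:thomson} and Jensen's inequality give
\[
\sum_{i\in\cS}\Phi_i'\le\sum_{i,j}\psi_i\mb_{ij}F_{ij},\qquad F_{ij}=\frac{(1+\zeta_j)^\lambda}{(1+\txi_i)(1+\zeta_i)^{2\lambda+1}(1+\txi_j)^\lambda}.
\]
All entries of $\txi$ and $\zeta$ are $O(\eps)$, and $\lambda\eps$ is small. By Taylor expansion,
\[
F_{ij}\le1-(\txi_i+\zeta_i)-2\lambda\zeta_i-\lambda(\txi_j-\zeta_j)+O(\lambda^2\eps)\big(|\txi_i|+|\zeta_i|+|\txi_j|+|\zeta_j|\big).
\]
Now take expectations, using $\E\txi=\xi$ and $\E|\txi|=|\xi|$. Put $\nu=|\xi|+|\zeta|$, so that $\|\nu\|_w=O(\eta)$. Since $\sum_j\psi_i\mb_{ij}=w_i\phi_i$,
\[
\E\sum_{i\in\cS}\Phi_i'\le\sum_{i\in\cS}\Phi_i-\cG(\xi,\zeta)+O(\lambda^2\eps)\big(\langle\phi,\nu\rangle_w+\psi^\top\mb\nu\big).
\]
By \eqref{eq:psiB}, the last term is $O(\eta/\lambda^2)\|\phi\|_w$.

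To bound $\cG(\xi,\zeta)$, let $h^*=\eta\phi/\|\phi\|_w$. Accuracy gives $h\approx_{O(\lambda\eps)}h^*$, so $\|h-h^*\|_w=O(\eta/\lambda^3)$. By \eqref{eq:ideal}, $\xi$ and $\zeta$ are within $O(\eta/\lambda^2)$ of $h^*-\Pi h^*$ and $\Pi h^*$ in the norm $\|\cdot\|_w$. By \eqref{eq:psiB}, $|\cG(u,v)|\le O(\lambda)\|\phi\|_w(\|u\|_w+\|v\|_w)$ for all $u,v$. Hence Lemma~\ref{lem:square} and linearity give
\[
\cG(\xi,\zeta)\ge(1-O(1/\lambda))\,\eta\|\phi\|_w .
\]
So the sum over $\cS$ drops in expectation by at least $\eta\|\phi\|_w/2$. Finally, \eqref{eq:S} gives $\sum_{i\in\cS}\Phi_i=\langle1_\cS,\phi\rangle_w\le\sqrt{3d}\,\|\phi\|_w$, and $\eta/(2\sqrt{3d})\ge\gamma/4$.
\end{proof}

\section{Row Sampling}\label{sec:sampler}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Place the vectors at the leaves of a complete binary tree, padding with zero vectors. Draw one $(1/\lambda)$-sketch $\mj$, with a column $\mj_i$ for each leaf. Node $v$ stores $\mathbf M_v=\sum_i\mj_im_i^\top$, summed over the leaves below $v$. Building the tree takes time $\ot(nd)$. Replacing a vector affects $O(\log n)$ nodes and takes time $\ot(d)$.

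\emph{One query.} Let $Q_v$ be the sum of the rates $q_i$ below $v$. Call $\mj$ \emph{valid} for the query if $\|\mathbf M_v\mU\|_F^2\approx_{1/\lambda}Q_v$ at every node. If the query and the stored vectors are independent of $\mj$, this holds w.h.p.\ by Lemma~\ref{lem:jl}. Put $\widehat Q_v=e^{2j/\lambda}\|\mathbf M_v\mU\|_F^2$ for a node $v$ of height $j\ge1$, and $\widehat Q_i=q_i$ for a leaf $i$. Any one of these values is computed in time $\ot(d)$. If $\mj$ is valid, then $\widehat Q_v$ is at least the sum of the values of its two children, and $\widehat Q_{\rm root}=O(\sum_iq_i)$.

Start a Poisson number of tokens at the root, with mean $\lambda\widehat Q_{\rm root}$. A token at $v$ moves to a child $v'$ with probability $\widehat Q_{v'}/\widehat Q_v$, and is discarded with the remaining probability. W.h.p.\ there are $\ot(1+\sum_iq_i)$ tokens, and each costs time $\ot(d)$. The probabilities along a path telescope, so the numbers of tokens reaching the leaves are independent Poisson variables with means $\lambda q_i$. Thus leaf $i$ is reached with probability
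\[
\pi_i=1-e^{-\lambda q_i}\ge(1-e^{-\lambda})\,p_i .
\]
Output each leaf that is reached with probability $\min\{1,p_i/\pi_i\}$. The indices are then output independently, with probabilities $\min\{p_i,\pi_i\}\in[p_i-e^{-\lambda},p_i]$. So for \emph{every} valid $\mj$, the answer is within total variation distance $ne^{-\lambda}$ of an exact sample.

\emph{Adaptive queries.} Run the calling algorithm with an exact sampler. This run is independent of $\mj$, so w.h.p.\ $\mj$ is valid for all of its queries. As long as the real run has the same history and $\mj$ is valid, we can couple its next answer to agree with the exact one, except with probability $ne^{-\lambda}$. A union bound over the queries finishes the proof.
\end{proof}

\section{Leverage Score Maintenance}\label{sec:lev}

\begin{proof}[Proof of Theorem~\ref{thm:lev}]
Fix a row $i$. In each operation it is refreshed with probability $\min\{1,q_i\}$, where $q_i$ is determined before the sample is drawn. Fix an operation $k_0$. For $k\ge k_0$, let $X_k$ be the exponential of the sum of the rates $q_i$ in operations $k_0,\dots,k$ if none of them refreshes $i$, and let $X_k=0$ otherwise. Since $(1-\min\{1,q\})e^q\le1$ for all $q\ge0$, induction gives $\E X_k\le1$. By Markov's inequality and a union bound over $i$, $k_0$ and $k$, w.h.p.\ the following holds at all times: the rates of each row since its last refresh sum to at most $\lambda$.

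Between refreshes of row $i$, the values $x_i$, $\bar s_i$ and $\bar g_i$ do not change. A step changes $\log s_i$ by $O(\eps q_i/K)$, by Theorem~\ref{thm:step}(a). So $|\log(s_i/\bar s_i)|=O(\eps\lambda/K)\le\eps$.

Let $\theta_i=\kappa+\bar g_i\|\me^\top a_i\|_2^2$. Each refresh uses a new sketch, so w.h.p.\ it sets $\bar\tau_i\approx_\eps\theta_i$. A correction changes $\theta_i$ by $\frac\eps2\bar g_i(a_i^\top u)^2=\eps\kappa q_i/(2K)$ in absolute value. Hence $\theta_i$ has changed by at most $\eps\kappa/2$ since the last refresh. As $\theta_i\ge\kappa$, we have $\bar\tau_i\approx_{2\eps}\theta_i$. Finally, if $\me\me^\top\approx_{3\eps}\mh^{-1}$, then $\theta_i\approx_{4\eps}\tau_i$, and so $\bar\tau\approx_{6\eps}\tau$.
\end{proof}

\section{Inverse Maintenance}\label{sec:inv}

We use the power method with a random start \cite{KW92} in the following form.

\begin{lem}\label{lem:power}
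For symmetric $\mz\in\R^{d\times d}$, with $O(\lambda)$ matrix-vector products we can find a unit vector $v$ such that w.h.p.\ $|v^\top\mz v|\ge\|\mz\|/2$.
\end{lem}

\begin{proof}
Assume $\mz\ne0$, and let $f$ be a uniformly random unit vector. W.h.p.\ its component along a fixed eigenvector with eigenvalue $\pm\|\mz\|$ has size at least $2^{-\lambda}$. Then $\|\mz^\lambda f\|_2\ge(\|\mz\|/2)^\lambda$. The ratios $\|\mz^jf\|_2/\|\mz^{j-1}f\|_2$ are nondecreasing in $j$ by Cauchy--Schwarz, so the ratio for $j=\lambda$ is at least $\|\mz\|/2$. Thus the unit vectors $f_1$ and $f_2$ along $\mz^{\lambda-1}f$ and $\mz^\lambda f$ satisfy $f_2^\top\mz f_1\ge\|\mz\|/2$. For $f_\pm=f_1\pm f_2$ we have
\[
f_+^\top\mz f_+-f_-^\top\mz f_-=4f_2^\top\mz f_1\qquad\text{and}\qquad\|f_+\|_2^2+\|f_-\|_2^2=4 .
\]
So one of $f_+$ and $f_-$, normalized, is a suitable $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
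(a) The rates sum to $O(KW)=\ot(d)$, which bounds the number of terms by a Chernoff bound. The matrices $\mathbf Y_i=g_i\mh^{-1/2}a_ia_i^\top\mh^{-1/2}$ sum to $\mi$ and have norms $\sigma_i$. Since $\sigma_i\le\frac43w_i$, either $p_i=1$ or $\sigma_i/p_i\le2/K$. So Lemma~\ref{lem:bern} applies to the terms $(1_{i\text{ sampled}}/p_i-1)\mathbf Y_i$ with $L=V=2/K$. It gives $\|\mh^{-1/2}\hh\mh^{-1/2}-\mi\|=O(\sqrt{\lambda/K})\le\eps/20$.

(b) A product with $\mz$ takes time $\ot(d^2)$. If the power method succeeds and we return, then $\|\mz\|\le2\eps$. With (a), this gives $\me^\top\mh\me\approx_{3\eps}\mi$, that is, $\me\me^\top\approx_{3\eps}\mh^{-1}$.

Now consider a correction, and let $\mu=\|u\|_\mh^2$. By (a), $\mu\approx_{\eps/10}1+v^\top\mz v$. As $|v^\top\mz v|>\eps$, the number $\mu-1$ has the opposite sign to $\beta$, and $|\mu-1|\ge0.8\eps$. The correction adds $\beta\mu$ to $\tr(\me^\top\mh\me)$ and multiplies the determinant by $1+\beta$. So $\cD$ changes by
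\[
\beta\mu-\log(1+\beta)\ \le\ \beta(\mu-1)+\beta^2\ =\ -\frac\eps2|\mu-1|+\frac{\eps^2}4\ \le\ -\frac\eps6|\mu-1| .
\]
The claim follows, because $|\mu-1|\ge0.8\eps$ implies $|\mu-1|=\Omega(\eps(1+\mu))$.

For \eqref{eq:drift}, concavity gives $\log\det\mh-\log\det\mh'\le\tr(\mh'^{-1}(\mh-\mh'))$. Hence
\[
\cD(\me,\mh')-\cD(\me,\mh)\le\sum_i(g_i'-g_i)\,a_i^\top(\me\me^\top-\mh'^{-1})a_i .
\]
Both $\me\me^\top$ and $\mh'^{-1}$ lie between $0$ and $3\mh^{-1}$, so term $i$ is at most $3\sigma_i|g_i'/g_i-1|$.
\end{proof}

\section{Open Problems}

Our method takes $\ot(d)$ steps of cost $\ot(d^2)$ even when $n$ is close to $d$, so faster matrix multiplication alone does not speed it up. Is there an equally short proof of the $\ot(nd+d^{2.5})$ bound of \cite{BLL21}? Our sampler also spends time $\ot(d)$ per sampled row, however sparse that row is. It therefore does not address the question, raised in \cite{BLSS20}, of replacing $nd$ by the number of nonzero entries of $\ma$.

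\appendix

\section{Constructing the Initial and Final Point}\label{sec:init}

Here we prove Theorem~\ref{thm:init}, using a standard penalty formulation. We may assume $R>0$. Divide $x$ and $b$ by $R$. Then divide $\ma$ and $b$ by $\|\ma\|_F+\|b\|_2$, and divide $c$ by $\|c\|_2$ if $c\ne0$. Now $\|\ma\|_F$, $\|b\|_2$, $\|c\|_2$ and the norms of all feasible points are at most $1$. It suffices to find $\hat x\ge0$ with $c^\top\hat x\le(P)+\delta$ and $\|\ma^\top\hat x-b\|_2\le\delta$.

With $M=6n/\delta$, the new program has nonnegative variables $x\in\R^n$, $x_0\in\R$ and $u^\pm\in\R^d$:
\[
\min\ c^\top x+M\,1^\top(u^++u^-)\qquad\text{subject to}\qquad\ma^\top x+u^+-u^-=b,\qquad1^\top x+x_0=n .
\]
Denote its data by $\widetilde\ma,\widetilde b,\widetilde c$. The rows of $\widetilde\ma$ are the \emph{original} rows $(a_i,1)$ and the \emph{auxiliary} rows $(0,1)$ and $(\pm e_j,0)$, so $\widetilde\ma$ has full column rank. States and parameters below refer to this program, while $n$ and $d$ remain the original dimensions. Every feasible point of $(P)$ extends to a feasible point of the same cost. By weak duality,
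\begin{equation}\label{eq:weak}
\widetilde\ma y\le\widetilde c\quad\Longrightarrow\quad\widetilde b^\top y\le(P)\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:init}(a)]
Let $Z=24nM$ and $y=(0,-Z)$. The slacks of $x_i$, $x_0$ and $u_j^\pm$ are $c_i+Z$, $Z$ and $M$. Put
\[
x_i=\frac{8\kappa}Z\ \ (i\in[n]),\qquad x_0=\frac8Z,\qquad t=\frac{8(1+n\kappa)}{nZ},\qquad u^\pm=\frac8M\pm\frac{tb-\ma^\top x}2 .
\]
Then $r=0$ and $t\ge8/(nZ)$. Also $\|tb-\ma^\top x\|_2\le(16+8\sqrt n)/Z\le1/M$. So the products $w$ lie in $[7,9]$ on the auxiliary rows and in $[7\kappa,9\kappa]$ on the original rows. As $n\kappa\le d+1$, we get $W=O(d)$.

An auxiliary row has load at most $(1+\kappa)/7\le1/2$. The auxiliary rows alone show that $\mh\succeq\Diag(7/M^2,\dots,7/M^2,8/Z^2)$. So an original row has load
\[
\ell_i=\frac{\|(a_i,1)\|_{\mh^{-1}}^2}{s_i^2}+\frac\kappa{w_i}\le\frac{M^2/7+Z^2/8}{(Z-1)^2}+\frac17\le\frac12 .
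\]
Hence $\Phi\le(n+2d+1)2^{-\lambda}/\kappa\le1$, and the state is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}(b)]
Now let $(x,y,t)$ be a state of the new program, so that $x$ denotes the whole primal vector. Keeping $g$ and $\me$ fixed, iterate
\[
x^{(0)}=x,\qquad r^{(k)}=\widetilde\ma^\top x^{(k)}-t\widetilde b,\qquad x^{(k+1)}=x^{(k)}-g\cdot\big(\widetilde\ma\me\me^\top r^{(k)}\big).
\]
Each iteration takes time $O(nd)$. Let $\hat x$ consist of the first $n$ coordinates of $x^{(k)}/t$ for $k=\lceil\log_2(2n/\delta)\rceil$. Output $\hat x$, with the scaling undone, if
\[
\hat x\ge0,\qquad\widetilde\ma y\le\widetilde c,\qquad c^\top\hat x\le\widetilde b^\top y+\delta,\qquad\|\ma^\top\hat x-b\|_2\le\delta,
\]
and reject otherwise. By \eqref{eq:weak}, any output is correct.

Suppose that the hypotheses in (b) hold. Since $r^{(k+1)}=(\mi-\mh\me\me^\top)r^{(k)}$, we have $\|r^{(k)}\|_*\le2^{-k}\eta$ for all $k$. By \eqref{eq:proj} and \eqref{eq:sup},
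\[
\|(x^{(k+1)}-x^{(k)})/x\|_\infty=\|\widetilde\ma\me\me^\top r^{(k)}/s\|_\infty=O(2^{-k}\eps).
\]
So the iterates converge to a point $x^\infty$ with $\widetilde\ma^\top x^\infty=t\widetilde b$, $\ x/2\le x^\infty\le2x$, and $|x^{(k)}-x^\infty|\le2^{-k}x^\infty$. In particular $\hat x\ge0$.

The point $x^\infty/t$ is feasible, and its cost is
\[
\widetilde b^\top y+s^\top x^\infty/t\le\widetilde b^\top y+2W/t\le\widetilde b^\top y+\delta/2 .
\]
Let $x^\circ$ consist of its first $n$ coordinates. Then $\|x^\circ\|_2\le1^\top x^\circ\le n$, and
\[
c^\top x^\circ+M\|\ma^\top x^\circ-b\|_2\le\widetilde b^\top y+\delta/2 .
\]
So $c^\top x^\circ\le\widetilde b^\top y+\delta/2$. By \eqref{eq:weak}, also $\|\ma^\top x^\circ-b\|_2\le(n+2)/M\le\delta/2$. Finally $\|\hat x-x^\circ\|_2\le2^{-k}n\le\delta/2$, so $\hat x$ passes the test.
\end{proof}

\end{document}
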